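\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Aop}{{A^{\op}}}
\newcommand{\Uop}{{U^{\op}}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\umod}{U\mbox{-}\mathbf{Mod}}

\begin{document}

\title{Cyclic structures on the cobar complex of a bialgebroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note classifies the para-cocyclic structures on the cobar complex of a left bialgebroid which, like the operators of Connes and Moscovici, are linear in all tensor factors but the first. They correspond to the module-comodules $M$ for which the Hopf-Galois map becomes bijective after tensoring with $M$. This removes the Hopf condition from a theorem of Kowalzig and Kr\"ahmer and supplies its converse. The structure is cocyclic precisely when $M$ is stable anti Yetter-Drinfel'd, and for faithfully flat $M$ cocyclicity forces the Hopf condition. Examples that are not Hopf come from finite categories, from one-sided Hopf algebras, and from a bialgebra with coefficients on which a grouplike element is not invertible.
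\end{abstract}

\maketitle

\section{Introduction}

\subsection{Topic}
Let $U$ be a left bialgebroid over an algebra $A$ and $M$ be a left $U$-comodule. The cobar complex
$$
C^\bullet(U,M):=U^{\ot_A\bullet}\ot_A M
$$
is defined without any antipode. The known cyclic operators on it, however, are built from an antipode or from the inverse of the Hopf-Galois map
$$
\beta:U\ot_\Aop U\to U\ot_A U,\qquad u\ot v\mapsto u_{(1)}\ot u_{(2)}v .
$$
We determine how much of this is needed. That is, we find all pairs $(U,M)$ for which operators of this type exist, we list these operators, and we decide which of them are invertible and which are cyclic.

\subsection{Background}
The operators in question go back to Connes and Moscovici \cite{CM1,CM2}. Stable anti Yetter-Drinfel'd (SaYD) coefficients were introduced for Hopf algebras in \cite{HKRS} and for Hopf algebroids in \cite{BS}. Building on Kaygun's work \cite{Kay}, Kowalzig and Kr\"ahmer proved the following \cite[Thms.~1.1 and 3.6]{KK}: if $U$ is a left Hopf algebroid (that is, $\beta$ is bijective) and $M$ is a right module and left comodule whose two induced left $A$-actions agree, then $C^\bullet(U,M)$ is para-cocyclic, and it is cocyclic if $M$ is SaYD. Kaygun also defines a theory for bialgebras, but on a different complex.

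The theorem of \cite{KK} was later derived from distributive laws in \cite{KKS}, and the coefficients of this more general construction were studied further in \cite{BBK}. These papers describe the input of a given construction, whereas we classify the structures on a given complex. The closest result of that kind is due to Garner, Lack and Slevin \cite{GLS}, who describe the para-cyclic (or duplicial) structures on the nerve of a category. Partial converses are known when a candidate for the antipode is given and $M=A$ \cite{KR,KP}. Kaygun \cite{Kay} observed that, for a Hopf algebra, the anti Yetter-Drinfel'd condition is needed for the operators to descend from an auxiliary complex.

\subsection{Results}
From now on $\ot$ means $\ot_A$. For any left $A$-module $M$, the spaces $C^n(U,M)$ carry the operators
\begin{equation}\label{standard}
\begin{aligned}
\delta_0(z\ot m)&=1\ot u^1\ot\cdots\ot u^n\ot m,\\
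\delta_i(z\ot m)&=u^1\ot\cdots\ot\Delta(u^i)\ot\cdots\ot u^n\ot m,&&1\le i\le n,\\
\sigma_{i-1}(z\ot m)&=u^1\ot\cdots\ot\eps(u^i)\ot\cdots\ot u^n\ot m,&&1\le i\le n,\\
R_i(v)(z\ot m)&=u^1\ot\cdots\ot u^iv\ot\cdots\ot u^n\ot m,&&1\le i\le n,
\end{aligned}
\end{equation}
where $z=u^1\ot\cdots\ot u^n$ and $v\in U$. By a \emph{para-cocyclic structure} on $C^\bullet(U,M)$ we mean a choice of last cofaces $\delta_{n+1}$ and of operators $\tau_n$ that, together with the above $\delta_i$ and $\sigma_i$, form a para-cocyclic module. We call it \emph{equivariant} if
\begin{equation}\label{equiv}
\tau_n R_{i+1}(v)=R_i(v)\tau_n\qquad\text{for }1\le i<n,\ v\in U .
\end{equation}
The operators of \cite{CM2,KR,KP,KK} are equivariant, and some condition of this kind is indispensable (Remark~\ref{dk}). We call a right $U$-module $M$ \emph{Galois} if $M\ot_U\beta$ is bijective.

\begin{thm}\label{main}
Let $U$ be a left bialgebroid over $A$ with target map $t$, and let $M$ be a left $A$-module. The equivariant para-cocyclic structures on $C^\bullet(U,M)$ correspond bijectively to the pairs formed by
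\begin{enumerate}
\item a left $U$-coaction $m\mapsto m_{(-1)}\ot m_{(0)}$ on $M$, and
\item a right $U$-action on $M$ which is Galois and satisfies $mt(a)=am$.
\end{enumerate}
For such a pair, the map
$$
\psi:C^n(U,M)\to U^{\ot n+1}\ot_\Uop M,\qquad z\ot m\mapsto[1\ot z\ot m]
$$
is bijective, and the corresponding structure is
$$
\delta_{n+1}(z\ot m)=z\ot m_{(-1)}\ot m_{(0)},\qquad
\tau_n(z\ot m)=\psi^{-1}[z\ot m_{(-1)}\ot m_{(0)}].
$$
The pair is recovered from $m_{(-1)}\ot m_{(0)}=\tau_1(1\ot m)$ and $mu=\sigma_0\tau_1(u\ot m)$.
\end{thm}

Over a left Hopf algebroid every module is Galois, and the formulas become those of \cite[Thm.~1.1]{KK}. So all the assumptions made there on $M$ are necessary, while the assumption on $U$ is replaced by a weaker one which is necessary as well. Our second result shows where the full Hopf condition enters.

\begin{thm}\label{second}
Consider an equivariant para-cocyclic structure on $C^\bullet(U,M)$, and the associated action and coaction on $M$.
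\begin{enumerate}
\item If $\tau_n$ is bijective for one $n\ge1$, then all $\tau_n$ are bijective, and so is $\beta\ot_AM$. If in addition $M$ is faithfully flat over $A$, then $U$ is a left Hopf algebroid.
\item The following are equivalent: $C^\bullet(U,M)$ is cocyclic; $\tau_n^{n+1}=\id$ for one $n\ge1$; $M$ is SaYD in the sense of Definition~\ref{sayd}.
\end{enumerate}
\end{thm}

Thus, for faithfully flat $M$, the only equivariant cocyclic structures are those given by a left Hopf algebroid and an SaYD module. We also show that the cyclic dual computes $\Tor^U_\bullet(M,A)$ if $U$ is flat over $A$, again without the Hopf condition (Proposition~\ref{tor}).

Finally, Theorem~\ref{main} goes beyond Hopf algebras even over a field. Recall that a \emph{left antipode} of a bialgebra is a linear map $S$ with $S(u_{(1)})u_{(2)}=\eps(u)1$.

\begin{thm}\label{third}
Let $A=k$ be a field.
\begin{enumerate}
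\item A bialgebra with a nonzero Galois module has a left antipode.
\item A nonzero finite-dimensional right module $M$ over a bialgebra is Galois if and only if there is a left antipode $S$ which is an anti-bialgebra map and satisfies $mu_{(1)}S(u_{(2)})=\eps(u)m$.
\item There is a bialgebra with a Galois module on which a grouplike element acts non-invertibly. It has no left antipode that is an anti-bialgebra map.
\end{enumerate}
\end{thm}

For the trivial module $M=k$, part (2) is the left-handed form of a theorem of Saracco \cite{Sar}, see also \cite{AMS}. The module in part (3) is not pulled back from any Hopf algebra.

\section{Preliminaries}

\subsection{Some conventions}
We fix a commutative ring $k$ and a $k$-algebra $A$. Algebras are unital and associative, and maps and functors are $k$-linear. For a left module $X$ over an algebra $R$ and $x\in X$, we write $r_x:R\to X$ for the map $v\mapsto vx$. We use the Eilenberg-Watts theorem \cite{Wat} in the following form.

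\begin{lem}\label{ew}
Let $\Phi,\Psi$ be right exact functors from left $R$-modules to $k$-modules that preserve direct sums. Then $\eta\mapsto\eta_R$ is a bijection from the natural transformations $\Phi\to\Psi$ to the maps $\Phi(R)\to\Psi(R)$ that intertwine $\Phi(r_v)$ and $\Psi(r_v)$ for all $v\in R$. If $\eta_R$ is bijective, then so are all $\eta_X$.
\end{lem}

All functors to which we apply this are composites of tensor product functors, so they satisfy the hypotheses.

\subsection{Bialgebroids}
Let $U$ be a left bialgebroid over $A$ with source map $s$, target map $t$, coproduct $\Delta$ and counit $\eps$; see \cite{Boe} or \cite[\S2]{KK}. A left $U$-module $X$ is an $(A,A)$-bimodule by $axb=s(a)t(b)x$. The category $\umod$ is monoidal under $\ot=\ot_A$, with unit $A$ and action
$$
u\cdot(x\ot y)=u_{(1)}x\ot u_{(2)}y .
$$
The maps $\Delta:U\to U\ot U$ and $\eps:U\to A$ are morphisms in $\umod$, and $\Delta(s(a)t(b))=s(a)\ot t(b)$. We suppress the associativity and unit constraints.

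For a right $A$-module $Z$, let $L(Z):=U\ot_\Aop Z$ be the left $U$-module induced along $t$, so that $ut(a)\ot z=u\ot za$. Right $A$-linear maps $Z\to Y$ into a $U$-module extend uniquely to $U$-linear maps $L(Z)\to Y$. For $X\in\umod$, the map $x\mapsto1\ot x$ extends in this way to
$$
\beta_X:L(X)\to U\ot X,\qquad u\ot x\mapsto u_{(1)}\ot u_{(2)}x,
$$
and $\beta=\beta_U$. If $\beta$ is bijective, then $U$ is a \emph{left Hopf algebroid} \cite{Sch}, and one writes $u_+\ot u_-:=\beta^{-1}(u\ot1)$.

\subsection{Modules and comodules}
Fix a left $A$-module $M$. For $X\in\umod$ put
$$
F(X):=X\ot M,\qquad \iota_X:F(X)\to F(U\ot X),\quad x\ot m\mapsto1\ot x\ot m .
$$
Then $C^n(U,M)=F(U^{\ot n})$. In \eqref{standard}, $\delta_0$ is a component of the natural transformation $\iota$, and the other operators are obtained by applying $F$ to morphisms in $\umod$.

A left \emph{coaction} is a left $A$-linear, coassociative and counital map $\Delta_M:M\to U\ot M$, $m\mapsto m_{(-1)}\ot m_{(0)}$. It defines a natural transformation
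$$
\lambda_X:F(X)\to F(X\ot U),\qquad x\ot m\mapsto x\ot m_{(-1)}\ot m_{(0)},
$$
and $\delta_{n+1}:=\lambda_{U^{\ot n}}$ completes the $\delta_i,\sigma_i$ to a cosimplicial module, the cobar complex.

A right $U$-action on $M$ is called \emph{compatible} if $mt(a)=am$. In this case we put
$$
G(Y):=Y\ot_\Uop M=M\ot_UY,\qquad \pi_Y:F(Y)\to G(Y),\quad y\ot m\mapsto[y\ot m].
$$
Thus $\pi$ is a natural surjection, $[uy\ot m]=[y\ot mu]$, and $G(U)=M$ with $\pi_U(u\ot m)=mu$.

\subsection{Stable anti Yetter-Drinfel'd modules}
The usual definition involves $\beta^{-1}$. The following version does not.

\begin{dfn}\label{sayd}
Let $M$ have a left coaction and a compatible right action. It is \emph{anti Yetter-Drinfel'd (aYD)} if for all $a\in A$, $u\in U$ and $m\in M$
\begin{align}
m_{(-1)}t(a)\ot m_{(0)}&=m_{(-1)}\ot m_{(0)}s(a)&&\text{in }F(U),\label{ayd1}\\
[1\ot(mu)_{(-1)}\ot(mu)_{(0)}]&=[u_{(2)}\ot m_{(-1)}u_{(1)}\ot m_{(0)}]&&\text{in }G(U\ot U).\label{ayd2}
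\end{align}
It is \emph{SaYD} if moreover $m_{(0)}m_{(-1)}=m$.
\end{dfn}

To see that \eqref{ayd2} makes sense, let $X,Y\in\umod$ and consider
\begin{equation}\label{theta}
\theta(x\ot y\ot m):=G(Y\ot r_x)\pi_{Y\ot U}\lambda_Y(y\ot m)=[y\ot m_{(-1)}x\ot m_{(0)}].
\end{equation}
By \eqref{ayd1}, replacing $x$ by $t(a)x$ has the same effect as replacing $y$ by $s(a)y$. Hence $\theta:F(X\ot Y)\to G(Y\ot X)$ is well defined, and the right hand side of \eqref{ayd2} is $\theta(\Delta(u)\ot m)$.

Condition \eqref{ayd1} says that $m\mapsto ms(a)$ is the right $A$-action induced by the coaction \cite[\S2.5]{KK}. For left Hopf algebroids, Definition~\ref{sayd} agrees with that of \cite{BS,KK}, see Remark~\ref{hopfcase}.

\subsection{Para-cocyclic modules}
A para-cocyclic module is a cosimplicial $k$-module $C^\bullet$ with maps $\tau_n:C^n\to C^n$, not assumed to be invertible, such that for $1\le i\le n$
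\begin{equation}\label{para}
\tau_n\delta_i=\delta_{i-1}\tau_{n-1},\qquad\tau_n\sigma_i=\sigma_{i-1}\tau_{n+1},
\end{equation}
and $\tau_n\delta_0=\delta_n$, $\tau_n\sigma_0=\sigma_n\tau_{n+1}^2$. The maps $\tau_n^{n+1}$ commute with all cofaces and codegeneracies, and $C^\bullet$ is cocyclic if they are identities. It will be convenient to trade $\tau$ for an extra codegeneracy, as in \cite{DK}.

\begin{lem}\label{extra}
On a cosimplicial module, the formulas $\sigma_{-1}=\sigma_n\tau_{n+1}$ and $\tau_n=\sigma_{-1}\delta_{n+1}$ are mutually inverse bijections between the para-cocyclic operators and the families of maps $\sigma_{-1}:C^{n+1}\to C^n$, $n\ge0$, with
\begin{equation}\label{ex}
\begin{aligned}
\sigma_{-1}\delta_0&=\id,\\
\sigma_{-1}\delta_i&=\delta_{i-1}\sigma_{-1}&&\text{on }C^n,\quad 1\le i\le n,\\
\sigma_{-1}\sigma_i&=\sigma_{i-1}\sigma_{-1}&&\text{on }C^{n+2},\quad 0\le i\le n+1 .
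\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Given $\tau$, we have $\sigma_{-1}\delta_0=\sigma_n\delta_{n+1}=\id$. For $1\le i\le n+1$, the map $\sigma_{-1}\delta_i=\sigma_n\delta_{i-1}\tau_n$ equals $\delta_{i-1}\sigma_{-1}$ if $i\le n$, and $\tau_n$ if $i=n+1$. On $C^{n+2}$, for $i\ge1$,
\begin{align*}
\sigma_{-1}\sigma_i&=\sigma_n\sigma_{i-1}\tau_{n+2}=\sigma_{i-1}\sigma_{n+1}\tau_{n+2}=\sigma_{i-1}\sigma_{-1},\\
\sigma_{-1}\sigma_0&=\sigma_n\sigma_{n+1}\tau_{n+2}^2=\sigma_n\sigma_n\tau_{n+2}^2=\sigma_n\tau_{n+1}\sigma_{n+1}\tau_{n+2}=\sigma_{-1}\sigma_{-1}.
\end{align*}
Conversely, given $\sigma_{-1}$, we have $\sigma_n\tau_{n+1}=\sigma_{-1}\sigma_{n+1}\delta_{n+2}=\sigma_{-1}$. For $0\le i\le n$,
$$
\tau_n\delta_i=\sigma_{-1}\delta_i\delta_n,\qquad
\tau_n\sigma_i=\sigma_{-1}\sigma_i\delta_{n+2}=\sigma_{i-1}\tau_{n+1}.
$$
These are the relations \eqref{para} for $i\ge1$, and the two remaining relations for $i=0$.
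\end{proof}

\section{Cyclic Cohomology without the Hopf Condition}

\subsection{Galois modules}
For a compatible right action on $M$, define
$$
\psi_X:=\pi_{U\ot X}\iota_X:F(X)\to G(U\ot X).
$$
The map $[(u\ot x)\ot m]\mapsto x\ot mu$ is an isomorphism $G(L(X))\simeq F(X)$, and it identifies $G(\beta_X)$ with $\psi_X$. So Lemma~\ref{ew} gives:

\begin{lem}\label{galois}
The module $M$ is Galois if and only if $\psi_X$, or equivalently $G(\beta_X)$, is bijective for all $X\in\umod$.
\end{lem}

\subsection{Actions as descent data}
The main step is to characterise Galois actions by identities that do not mention an action. The argument is a split coequaliser argument of the kind familiar from Beck's monadicity theorem.

\begin{prop}\label{descent}
Let $M$ be a left $A$-module. The formula $e_X=\psi_X^{-1}\pi_{U\ot X}$ defines a bijection from the compatible Galois actions on $M$ to the natural transformations $e_X:F(U\ot X)\to F(X)$ that satisfy
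\begin{align}
e_X\iota_X&=\id,\label{e1}\\
e_{U\ot X}F(\Delta\ot X)&=\iota_Xe_X,\label{e2}\\
e_Xe_{U\ot X}&=e_XF(\eps\ot U\ot X).\label{e3}
\end{align}
The inverse is given by $mu=e_A(u\ot m)$.
\end{prop}

\begin{proof}
Start with a compatible Galois action. Then $e$ is natural, \eqref{e1} holds, and $e_A(u\ot m)=mu$. Since $\Delta(1)=1\ot1$, we have $G(\Delta\ot X)\psi_X=\psi_{U\ot X}\iota_X$. Hence
$$
\pi F(\Delta\ot X)=G(\Delta\ot X)\pi=G(\Delta\ot X)\psi_Xe_X=\psi_{U\ot X}\iota_Xe_X,
$$
which is \eqref{e2}. Since $\eps(1)=1$, we have $G(\eps\ot Y)\psi_Y=\pi_Y$. Composing with $e_Y$ gives
\begin{equation}\label{coeq}
\pi_Ye_Y=G(\eps\ot Y)\pi_{U\ot Y}=\pi_YF(\eps\ot Y).
\end{equation}
Taking $Y=U\ot X$ and applying $\psi_X^{-1}$ yields \eqref{e3}.

Conversely, let $e$ be natural and satisfy \eqref{e1}--\eqref{e3}, and define $mu:=e_A(u\ot m)$. By \eqref{e1}, $m1=m$, and $mt(a)=e_A(1\ot am)=am$. Equation \eqref{e2} for $X=A$ reads $e_U(\Delta(v)\ot m)=1\ot mv$. Naturality with respect to $r_y:U\to Y$ turns this into
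$$
e_Y(v_{(1)}\ot v_{(2)}y\ot m)=y\ot mv\qquad(y\in Y).
$$
On the other hand, $F(\eps\ot Y)$ sends $v_{(1)}\ot v_{(2)}y\ot m$ to $vy\ot m$. For $Y=U\ot X$, equation \eqref{e3} therefore gives
\begin{equation}\label{balanced}
e_X(vy\ot m)=e_X(y\ot mv)\qquad(v\in U,\ y\in U\ot X).
\end{equation}
For $X=A$ this says $m(vu)=(mv)u$. So we have a compatible right action, and $G$, $\pi$ and $\psi$ are defined.

By \eqref{balanced}, $e_X=\bar e_X\pi_{U\ot X}$ for a map $\bar e_X:G(U\ot X)\to F(X)$, and $\bar e_X\psi_X=\id$ by \eqref{e1}. As $\pi_U=e_A$, equation \eqref{e3} for $X=A$ says that the two outer terms of \eqref{coeq} agree for $Y=U$. By Lemma~\ref{ew} they agree for all $Y$. Using \eqref{e2}, we obtain
$$
\psi_Xe_X=\pi_{U\ot X}\,e_{U\ot X}F(\Delta\ot X)=\pi_{U\ot X}F(\eps\ot U\ot X)F(\Delta\ot X)=\pi_{U\ot X}.
$$
Thus $\psi_X$ is also surjective. The action is Galois, and $e_X=\psi_X^{-1}\pi_{U\ot X}$.
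\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{From a pair to a structure.} The coaction makes $C^\bullet(U,M)$ cosimplicial. Let $e$ belong to the action, and put $\sigma_{-1}:=e_{U^{\ot n}}$ on $C^{n+1}$. In \eqref{ex}, the relations involving $\sigma_{-1}\delta_0$, $\sigma_{-1}\delta_1$ and $\sigma_{-1}\sigma_0$ are \eqref{e1}, \eqref{e2} and \eqref{e3}. The others are instances of the naturality of $e$. By Lemma~\ref{extra},
$$
\tau_n:=\sigma_{-1}\delta_{n+1}=\psi^{-1}\pi\lambda
$$
is a para-cocyclic operator. It is equivariant because $e$ and $\lambda$ are natural. We have $\tau_1\delta_0=\delta_1=\Delta_M$ and $\sigma_0\tau_1=e_A$, so the pair is recovered as stated. It remains to show that every equivariant structure arises in this way.

\emph{The coaction.} Let an equivariant structure be given, and define $\Delta_M:=\delta_1:C^0\to C^1$. On $C^n$ we have $\delta_{n+1}=\tau_{n+1}\delta_0$ and $\delta_0R_i(v)=R_{i+1}(v)\delta_0$. So by \eqref{equiv}, $\delta_{n+1}$ commutes with $R_1(v),\dots,R_n(v)$. The identities $\delta_{n+1}\delta_0=\delta_0\delta_n$ give
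$$
\delta_{n+1}(1\ot\cdots\ot1\ot m)=1\ot\cdots\ot1\ot\Delta_M(m).
$$
Applying $R_1(u^1)\cdots R_n(u^n)$ yields $\delta_{n+1}(z\ot m)=z\ot\Delta_M(m)$ for all $z$. For $n=1$ and $z=t(a)$ this shows $1\ot\Delta_M(am)=1\ot a\Delta_M(m)$. As $\delta_0$ is injective, $\Delta_M$ is $A$-linear. The identities $\delta_2\delta_1=\delta_1\delta_1$ and $\sigma_0\delta_1=\id$ on $C^0$ now say that $\Delta_M$ is a coaction.

\emph{The action.} Let $\sigma_{-1}=\sigma_n\tau_{n+1}$ on $C^{n+1}$. By \eqref{equiv},
\begin{equation}\label{exlin}
\sigma_{-1}R_{i+1}(v)=R_i(v)\sigma_{-1}\qquad(1\le i\le n).
\end{equation}
The case $n=1$ and Lemma~\ref{ew} provide a unique natural transformation $e_X:F(U\ot X)\to F(X)$ with $e_U=\sigma_{-1}:C^2\to C^1$.

We claim that $e_{U^{\ot n}}=\sigma_{-1}$ for all $n\ge0$. For $n\geq1$ and $z=u^1\ot\cdots\ot u^n$, the morphism $r_z:U\to U^{\ot n}$ is an iterated coproduct followed by $r_{u^1}\ot\cdots\ot r_{u^n}$. For $n=0$ and $z=1\in A$ it is $\eps$. In both cases, \eqref{ex} and \eqref{exlin} give
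$$
\sigma_{-1}F(U\ot r_z)=F(r_z)e_U=e_{U^{\ot n}}F(U\ot r_z).
$$
The images of the maps $F(U\ot r_z)$ span $C^{n+1}$, and the claim follows.

Now \eqref{ex} shows that \eqref{e1}--\eqref{e3} hold for $X=U$, hence for all $X$ by Lemma~\ref{ew}. By Proposition~\ref{descent}, $e$ belongs to a compatible Galois action. Finally $\tau_n=\sigma_{-1}\delta_{n+1}=e\lambda$ is the operator associated with the pair just constructed.
\end{proof}

\begin{rem}\label{hopfcase}
If $U$ is a left Hopf algebroid, then $u\ot x=u_+\cdot(1\ot u_-x)$, so $e_X(u\ot x\ot m)=u_-x\ot mu_+$. This is the isomorphism used in \cite[Prop.~3.4]{KK}, and we obtain the operator
$$
\tau_n(z\ot m)=u^1_-\cdot(u^2\ot\cdots\ot u^n\ot m_{(-1)})\ot m_{(0)}u^1_+
$$
of that paper. Applying $\psi_U^{-1}$ to \eqref{ayd2} and using $u_{(1)}\ot u_{(2)+}\ot u_{(2)-}=u_{+(1)}\ot u_{+(2)}\ot u_-$ \cite[Prop.~3.7]{Sch} gives the usual aYD condition
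$$
\Delta_M(mu)=u_-m_{(-1)}u_{+(1)}\ot m_{(0)}u_{+(2)} .
$$
\end{rem}

\begin{rem}\label{dk}
Equivariance cannot be omitted. By the normalisation theorem of Dwyer and Kan \cite{DK}, the para-cocyclic operators on a cosimplicial module correspond to the square-zero maps of degree $-1$ on its normalised complex. The zero map is always such a map, so the mere existence of a para-cocyclic operator says nothing about $U$ or $M$.
\end{rem}

\section{Cyclicity and the Dual Theory}

Throughout this section, $M$ carries a coaction and a compatible Galois action, and $\tau$ is the operator from Theorem~\ref{main}.

\subsection{Invertibility}

\begin{proof}[Proof of Theorem~\ref{second}\,(1)]
Consider the natural transformation
$$
\gamma_Y:=\pi_{Y\ot U}\lambda_Y:F(Y)\to G(Y\ot U).
$$
By definition of $\tau_n$, we have $\gamma_{U^{\ot n}}=\psi_{U^{\ot n}}\tau_n$. For $n\ge1$, the module $U$ is a retract of $U^{\ot n}$ by means of $\Delta$ and $\eps$. So if $\tau_n$ is bijective, then $\gamma_U$ is. By Lemma~\ref{ew}, all $\gamma_Y$ are then bijective, and hence so is $\tau$ in every degree.

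The isomorphism $\gamma$ identifies $\beta\ot_AM=F(\beta)$ with $G(\beta\ot U)$. We show that the latter is bijective. For a right $A$-module $Z$, let
$$
h_Z:L(Z\ot U)\to L(Z)\ot U
$$
be the $U$-linear extension of $z\ot v\mapsto(1\ot z)\ot v$. It is natural in $Z$, and $h_A=\beta$. As $M$ is Galois, Lemma~\ref{ew} for $R=\Aop$ shows that $G(h_Z)$ is bijective for all $Z$. Furthermore,
$$
(\beta\ot U)h_U=\beta_{U\ot U},
$$
because both sides are $U$-linear and send $1\ot(u\ot v)$ to $1\ot u\ot v$. Since $G(\beta_{U\ot U})$ is bijective by Lemma~\ref{galois}, so is $G(\beta\ot U)$.

Finally, if $M$ is faithfully flat, then $-\ot_AM$ reflects isomorphisms.
\end{proof}

\subsection{Cyclicity}
That SaYD implies cocyclic is shown by the argument of \cite{BS,KK}, which turns out to need only the Galois property. The converse rests on the two right actions of $U$ on $G(U\ot U)$.

\begin{proof}[Proof of Theorem~\ref{second}\,(2)]
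Let $M$ be SaYD. Applying $G(r_y\ot r_x)$ to \eqref{ayd2} gives
$$
\theta(x\ot y\ot mu)=\theta(u_{(1)}x\ot u_{(2)}y\ot m),
$$
so the map \eqref{theta} descends to $G(X\ot Y)$. For $X=U$ and $Y=U^{\ot n}$ we obtain an endomorphism $\bar\theta$ of $G(U^{\ot n+1})$ with $\bar\theta\psi=\gamma=\psi\tau_n$. By coassociativity,
\begin{align*}
\bar\theta^{\,n+1}[u^0\ot\cdots\ot u^n\ot m]
&=[m_{(-n-1)}u^0\ot\cdots\ot m_{(-1)}u^n\ot m_{(0)}]\\
&=[u^0\ot\cdots\ot u^n\ot m_{(0)}m_{(-1)}].
\end{align*}
Stability now gives $\tau_n^{n+1}=\id$ for all $n$.

Conversely, assume $\tau_n^{n+1}=\id$ for one $n\ge1$. The maps $\tau_p^{p+1}$ commute with the cofaces, which are injective. Hence $\tau_1^2=\id$ and $\tau_0=\id$. As $\tau_0(m)=m_{(0)}m_{(-1)}$, the latter is stability.

Let $\kappa:=\psi_U\tau_1\psi_U^{-1}$. This is an involution of $G(U\ot U)$ with
$$
\kappa[1\ot y\ot m]=[y\ot m_{(-1)}\ot m_{(0)}].
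$$
Put $P_1(v):=G(r_v\ot U)$ and $P_2(v):=G(U\ot r_v)$. The elements $[1\ot y\ot m]$ span $G(U\ot U)$, so the displayed formula shows $\kappa P_2(v)=P_1(v)\kappa$. Since $\kappa^2=\id$, we also have $\kappa P_1(v)=P_2(v)\kappa$. Therefore, for all $x,y\in U$,
\begin{equation}\label{kappa}
\kappa[x\ot y\ot m]=P_2(x)\kappa[1\ot y\ot m]=[y\ot m_{(-1)}x\ot m_{(0)}].
\end{equation}
Applying \eqref{kappa} to $[t(a)\ot1\ot m]=[1\ot s(a)\ot m]$ gives
$$
[1\ot m_{(-1)}t(a)\ot m_{(0)}]=[s(a)\ot m_{(-1)}\ot m_{(0)}]=[1\ot m_{(-1)}\ot m_{(0)}s(a)].
$$
As $\psi_U$ is injective, this is \eqref{ayd1}. Applying \eqref{kappa} to $[1\ot1\ot mu]=[u_{(1)}\ot u_{(2)}\ot m]$ gives \eqref{ayd2}.
\end{proof}

\begin{rem}
The cobar complex $C^\bullet(U,A)$ is an operad with multiplication in which $f\circ_iv=R_i(v)f$ for $v\in U=C^1(U,A)$. Menichi \cite{Men} and Kowalzig \cite{Kow} make it a cyclic operad with multiplication under Hopf and SaYD assumptions, in order to obtain Batalin-Vilkovisky algebras. Any such cyclic structure is cocyclic, and it is equivariant because \eqref{equiv} is a case of the axiom $\tau(f\circ_{i+1}g)=\tau(f)\circ_ig$. By Theorem~\ref{second}, these assumptions are therefore necessary.
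\end{rem}

\subsection{The cyclic dual}
The cyclic dual \cite[\S4.2]{KK} of $C^\bullet(U,M)$ is a para-cyclic module with the same underlying spaces and with face maps $d_i=\sigma_{n-1-i}$, $0\le i\le n$, in degree $n$. For left Hopf algebroids it is identified in \cite{KK} with the bar complex by means of $\beta^{-1}$. This identification is no longer available, but its consequence persists.

\begin{prop}\label{tor}
If $U$ is flat as a right $A$-module via $ua=t(a)u$, then the simplicial homology of the cyclic dual of $C^\bullet(U,M)$ is $\Tor^U_\bullet(M,A)$.
\end{prop}

\begin{proof}
Let $K_p:=U^{\ot p+1}$, with differential the alternating sum of the counits applied to the $p+1$ factors. By \eqref{coeq} and naturality, $\psi$ identifies the chain complex of the cyclic dual with $G(K_\bullet)$, up to the signs of the differentials. Choose a resolution $Q_\bullet\to A$ by free $U$-modules and consider the double complex $G(K_p\ot Q_q)$.

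The augmented complex $K_\bullet\ot U\to U$ is contractible in $\umod$, a contraction being $(-1)^{p+1}K_p\ot\Delta$. Hence $G(K_\bullet\ot Q_q)$ is a resolution of $G(Q_q)$, and the total complex computes $\Tor^U_\bullet(M,A)$.

For fixed $p$, Lemma~\ref{galois} gives $G(K_p\ot Q_\bullet)\simeq U^{\ot p}\ot Q_\bullet\ot M$. As $Q_\bullet$ is a flat resolution of the right $A$-module $A$, the complex $Q_\bullet\ot M$ resolves $M$. As $U^{\ot p}$ is a flat right $A$-module, $G(K_p\ot Q_\bullet)$ resolves $U^{\ot p}\ot M\simeq G(K_p)$. So the total complex also computes the homology of $G(K_\bullet)$.
\end{proof}

\section{Examples}

In this section $k$ is a field.

\subsection{Finite categories}
Let $\mathcal C$ be a finite category, and let $A$ and $U$ be the algebras of $k$-valued functions on its objects and on its morphisms. Then $U$ is a left bialgebroid. The maps $s$ and $t$ are the pullbacks along domain and codomain, $U\ot U$ consists of the functions on composable pairs, and $\Delta(u)(f,g)=u(g\circ f)$. The map $\beta$ is the pullback along $(f,g)\mapsto(g\circ f,g)$, so $U$ is left Hopf only for groupoids.

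Every $U$-module is a direct sum of one-dimensional modules $k_h$, given by evaluation at morphisms $h:x\to y$. The map $k_h\ot_U\beta$ is the pullback along
$$
\{(f,g)\mid g\circ f=h\}\to\{g\mid g\text{ has codomain }y\},\qquad(f,g)\mapsto g .
$$
Hence $k_h$ is Galois if and only if $h$ is an initial object of the slice category $\mathcal C/y$.

Take $M=A$ with its canonical coaction, so that $C^\bullet(U,A)$ consists of the functions on the nerve of $\mathcal C$. A compatible action on $A$ is a choice of one morphism into each object. By Theorem~\ref{main}, the equivariant para-cocyclic structures on this cosimplicial module correspond to the choices of an initial object in each slice. This is a linear counterpart of the description of duplicial nerves in \cite{GLS}.

The smallest example that is not Hopf is $\mathcal C=\{0\to1\}$, with $\dim U=3$. Here the module $M=k_{\id_0}$ with coaction $m\mapsto1\ot m$ yields the constant cocyclic module $k$. So the last assertion of Theorem~\ref{second}\,(1) fails without faithfulness.

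\subsection{One-sided Hopf algebras}
From now on $A=k$, so $U$ is a bialgebra.

\begin{proof}[Proof of Theorem~\ref{third}\,(1) and (2)]
(1) Let $M\ne0$ be Galois. Choose $m\in M$ and a functional $\chi$ on $M$ with $\chi(m)=1$, and put
$$
S_0(u):=(\id_U\ot\chi\pi_U)\,e_{U\ot U}(u\ot1\ot1\ot m).
$$
By naturality of $e$, then \eqref{e2}, and then \eqref{coeq},
\begin{align*}
S_0(u_{(1)})u_{(2)}&=(\id_U\ot\chi\pi_U)\,e_{U\ot U}(u_{(1)}\ot u_{(2)}\ot1\ot m)\\
&=\chi\big(\pi_Ue_U(u\ot1\ot m)\big)1=\eps(u)1 .
\end{align*}

(2) Suppose first that $S$ is as stated. Anti-comultiplicativity gives
\begin{equation}\label{move}
S(u_{(1)})\cdot(u_{(2)}\ot x)=1\ot S(u)x\qquad(x\in X,\ X\in\umod).
\end{equation}
Since $S$ is an anti-multiplicative left antipode, the map
\begin{equation}\label{formula}
u\ot x\ot m\mapsto S(u_{(2)})x\ot mu_{(1)}
\end{equation}
descends to $G(U\ot X)$, where it is a left inverse of $\psi_X$. It is a right inverse because, by \eqref{move},
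$$
[1\ot S(u_{(2)})x\ot mu_{(1)}]=[u_{(3)}\ot x\ot mu_{(1)}S(u_{(2)})]=[u\ot x\ot m].
$$
This direction holds in any dimension.

Now let $M\neq0$ be finite-dimensional and Galois. Let $E:=\operatorname{End}_k(M)^\op$ and let $\alpha:U\to E$ be the action. By (1), $\bar\alpha:=\alpha S_0$ is a left convolution inverse of $\alpha$. It is a two-sided inverse, because $U$ is the union of its finite-dimensional subcoalgebras $D$ and each algebra $\Hom_k(D,E)$ is finite-dimensional. Being the convolution inverse of an algebra map, $\bar\alpha$ is an anti-algebra map.

By naturality, there is a linear map $\rho:U\to E\ot U$, written $\rho(u)=u'\ot u''$, such that $e_X(u\ot x\ot m)=u''x\ot mu'$ for all $X$. We have $\rho(1)=1\ot1$ and $(\id\ot\eps)\rho=\alpha$. Equations \eqref{balanced} and \eqref{e2} become
\begin{align*}
\rho(v_{(1)}u)(1\ot v_{(2)})&=(\alpha(v)\ot1)\rho(u),\\
(u_{(1)})'\ot(u_{(1)})''\cdot(u_{(2)}\ot x)&=u'\ot1\ot u''x .
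\end{align*}
Choose a functional $\omega$ on $E$ with $\omega(1)=1$ and define
$$
S(u):=(\omega\ot\id)\big((\bar\alpha(u_{(1)})\ot1)\rho(u_{(2)})\big).
$$
Then $S(1)=1$ and $\eps S=\eps$. The second identity above shows that $S$ satisfies \eqref{move}. The first one, together with $\bar\alpha(vu)=\bar\alpha(u)\bar\alpha(v)$, shows
\begin{equation}\label{inv}
S(v_{(1)}u)v_{(2)}=\eps(v)S(u).
\end{equation}
In particular, $S$ is a left antipode. So $\alpha S=\bar\alpha$, which gives $mu_{(1)}S(u_{(2)})=\eps(u)m$.

Call a linear map $f$ on $U\ot X$ invariant if $f(v\cdot\xi)=\eps(v)f(\xi)$. By \eqref{move}, such a map satisfies $f(u\ot x)=f(1\ot S(u)x)$. By \eqref{inv}, the maps
$$
u\ot x\mapsto S(uw)x\quad(w\in U\text{ fixed}),\qquad u\ot x\ot y\mapsto S(u_{(2)})x\ot S(u_{(1)})y
$$
are invariant, for $X=U$ and $X=U\ot U$ respectively. Setting $x=y=1$ gives $S(uw)=S(w)S(u)$ and $S(u_{(2)})\ot S(u_{(1)})=\Delta S(u)$.
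\end{proof}

Green, Nichols and Taft \cite{GNT} constructed bialgebras that are not Hopf algebras but have a left antipode which is an anti-bialgebra map. By \eqref{formula}, the operator
$$
\tau_n(u^1\ot\cdots\ot u^n\ot m)=S(u^1)\cdot(u^2\ot\cdots\ot u^n\ot m_{(-1)})\ot m_{(0)}
$$
makes the cobar complex of any comodule $M$ over such a bialgebra para-cocyclic. By Theorem~\ref{second}, it is not bijective if $n\geq1$ and $M\ne0$.

\subsection{Coefficients that do not come from a Hopf algebra}
In view of the previous section one might expect every Galois module to be a module over the Hopf envelope of $U$. We now show that this is false.

Let $H$ be Takeuchi's free Hopf algebra \cite{Tak} on the coalgebra of $2\times2$ matrices. It has generators $a^r_{ij}$ with $r\ge0$ and $i,j\in\{1,2\}$, and relations
\begin{equation}\label{relH}
\sum_l a^r_{il}a^{r+1}_{jl}=\delta_{ij},\qquad\sum_l a^{r+1}_{li}a^r_{lj}=\delta_{ij}.
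\end{equation}
Its coproduct is $\Delta(a^r_{ij})=\sum_la^r_{il}\ot a^r_{lj}$ and its antipode is $S(a^r_{ij})=a^{r+1}_{ji}$. Write $a_{ij}:=a^0_{ij}$. Let $E$ be obtained from $H$ by adjoining generators $b_1,b_2$ subject to Leavitt's relations \cite{Lea}
\begin{equation}\label{relE}
a_{1i}b_j=\delta_{ij},\qquad b_1a_{11}+b_2a_{12}=1 .
\end{equation}

\begin{lem}\label{nonzero}
The algebra $E$ is not zero.
\end{lem}

\begin{proof}
We apply Bergman's diamond lemma \cite[Thm.~1.2]{Ber}. For $r\geq-1$ put $l_r=2$ if $r$ is even and $l_r=1$ if $r$ is odd. Well-order the generators as follows: first $b_2<b_1$, then the $a^r_{ij}$ by increasing $r$. For fixed $r$, choose an order in which the larger entry of each row of the matrix $a^r$ lies in column $l_r$, and the larger entry of each column lies in row $l_{r-1}$. Order words by length and then lexicographically. The leading words of \eqref{relH} and \eqref{relE} are
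$$
a^r_{il_r}a^{r+1}_{jl_r},\qquad a^{r+1}_{l_ri}a^r_{l_rj},\qquad a_{1i}b_j,\qquad b_1a_{11}.
$$
They are distinct and of length two, so there are no inclusion ambiguities.

The relations say that certain pairs of matrices $(P,Q)$ are mutually inverse. These pairs are $(a^r,(a^{r+1})^T)$ and $((a_{11},a_{12})^T,(b_1,b_2))$. Since $l_r\neq l_{r+1}$ and $l_0=2$, leading words belonging to different pairs do not overlap.

Fix a pair, and put $f:=PQ-1$ and $f':=QP-1$ over the free algebra. There are indices $p,q$ such that $f_{ij}$ and $f'_{ij}$ have the leading words $P_{ip}Q_{pj}$ and $Q_{iq}P_{qj}$. The overlaps are $P_{ip}Q_{pq}P_{qj}$ and $Q_{iq}P_{qp}Q_{pj}$. The identity $fP=Pf'$ gives
$$
f_{iq}P_{qj}-P_{ip}f'_{pj}=\sum_{l\ne p}P_{il}f'_{lj}-\sum_{l\ne q}f_{il}P_{lj}.
$$
Each summand on the right has leading word smaller than $P_{ip}Q_{pq}P_{qj}$, because $P_{il}<P_{ip}$ for $l\neq p$ and $Q_{pl}<Q_{pq}$ for $l\neq q$. So this ambiguity is resolvable relative to the order. The other one is resolved in the same way by $f'Q=Qf$. Hence the irreducible words, which include $1$, form a basis of $E$.
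\end{proof}

\begin{proof}[Proof of Theorem~\ref{third}\,(3)]
Let $U$ be obtained from $H$ by adjoining a grouplike generator $g$ subject to
$$
a_{1i}\,g=\delta_{1i}\qquad(i=1,2).
$$
These relations generate a biideal, since $\Delta(a_{1i}g)=\sum_la_{1l}g\ot a_{li}g$. So $U$ is a bialgebra. There is an algebra map $\alpha:U\to E$ which fixes the $a^r_{ij}$ and sends $g$ to $b_1$. Let $M$ be $E$, viewed as a right $U$-module via $\alpha$. We claim that $M$ is Galois.

\emph{Injectivity of $\psi_X$.} Define an algebra map $\rho:U\to E\ot\Uop$, written $\rho(u)=u'\ot u''$, by
$$
\rho(h)=h_{(1)}\ot S(h_{(2)})\quad(h\in H),\qquad\rho(g)=\sum_jb_j\ot a_{1j}.
$$
It is well defined because
$$
\rho(a_{1i})\rho(g)=\sum_{l,j}a_{1l}b_j\ot a_{1j}S(a_{li})=1\ot\sum_la_{1l}S(a_{li})=\delta_{1i}.
$$
The identity
$$
(v_{(1)})'\ot(v_{(1)})''v_{(2)}=\alpha(v)\ot1
$$
holds for $v\in H$. It holds for $v=g$ as $\sum_jb_j\ot a_{1j}g=b_1\ot1$. It passes to products because $\rho$ is an algebra map, so it holds for all $v\in U$. Consequently $u\ot x\ot m\mapsto u''x\ot mu'$ descends to $G(U\ot X)$, where it is a left inverse of $\psi_X$.

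\emph{Surjectivity of $\psi_X$.} For $v\in U$ and $h\in H$ we have
$$
[hv\ot x\ot m]=[v\ot S(h_{(2)})x\ot mh_{(1)}].
$$
Moreover, \eqref{relE} and the relations of $U$ give
\begin{align*}
[gv\ot x\ot m]&=\sum_j[gv\ot x\ot mb_ja_{1j}]\\
&=\sum_{j,l}[a_{1l}gv\ot a_{lj}x\ot mb_j]=\sum_j[v\ot a_{1j}x\ot mb_j].
\end{align*}
By induction on the length of a word $u$ in the generators, every $[u\ot x\ot m]$ lies in the image of $\psi_X$. This proves the claim.

By Lemma~\ref{nonzero} and $a_{12}b_2=1$, the element $a_{12}\in M$ is not zero. It is annihilated by $g$, since $a_{12}b_1=0$. So $g$ acts non-invertibly on $M$. If $U$ had a left antipode $\tilde S$ that is an anti-bialgebra map, then $\tilde S(g)$ would be grouplike. It would have the right inverse $g$ and the left inverse $\tilde S^2(g)$, so $g$ would be invertible, a contradiction.
\end{proof}

Grouplike elements of a Hopf algebra are invertible, so this module is not the pullback of a module along any bialgebra map from $U$ to a Hopf algebra. By Theorem~\ref{third}\,(2), $U$ has no nonzero Galois module of finite dimension. Nevertheless, Theorem~\ref{main} makes $C^\bullet(U,M)$ para-cocyclic for every coaction on $M$.

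\end{document}
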